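\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\hp}{\hat{\mathbf{p}}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf THE SCHR\"ODINGER LAGRANGIAN OF A BCS SUPERCONDUCTOR AT T=0\\
TO ALL ORDERS IN DERIVATIVES}

\vspace{0.8cm}
{\bf Abstract}
\end{center}

We show that the mean-field dynamics of an s-wave BCS superconductor at T=0, with a variable gap, is equivalent to a single non-linear Schr\"odinger Lagrangian at every order in derivatives and at every coupling, if the potential may depend on gradients of the density and of the superfluid velocity. The dependence on the velocity gradient cannot be transformed away. At weak coupling we calculate the leading term of every order. These terms combine into a universal function of the shear rate, a Fermi surface average of the Heisenberg--Euler Lagrangian with a self-consistent gap. Its series diverges, and the shear scale it contains is $\Delta^2/\epsilon_F$.

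\vspace{0.4cm}
\noindent PACS numbers: 74.20.Fg, 03.75.Ss, 67.85.Lm

\vspace{0.2cm}
\vspace{0.8cm}

The slow motion of a clean superconductor at T=0 is carried by the phase of the pair field, and Galilean invariance strongly constrains the Lagrangian of that phase [1,2]. Aitchison, Ao, Thouless and Zhu [3] showed that, at lowest order in derivatives and with the gap held fixed, this Lagrangian is equivalent to a time-dependent non-linear Schr\"odinger Lagrangian (TDNLSL). To let the gap vary they introduced a second Schr\"odinger field. In this paper we extend the equivalence to all orders, with a variable gap and only one field, and at weak coupling we find the leading part of the potential at every order in closed form. The general result is Eq.~(13) below, and the explicit one is Eq.~(22).

The first correction to the lowest order theory is well understood. Son and Wingate [4] analysed it by symmetry, and Ma\~nes and Valle [5] and Schakel [6] calculated it throughout the BCS--BEC crossover. Higher orders are available for linear oscillations [7], and for the static free energy in the Andreev approximation [8]. For non-linear time-dependent motion we know of no calculation beyond the second order results of [5,6]. Meanwhile, TDNLSL's whose potential contains only the density and its gradient are widely used to go beyond lowest order [9]. We shall prove that no Lagrangian of that kind is equivalent to BCS theory even at second order, whatever the scattering length. The velocity gradients in our potential are therefore necessary.

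The weak coupling calculation rests on the fact that a deforming flow drives single-particle levels through the Fermi surface, as an electric field does for one-dimensional Dirac fermions. Tonini, Werner and Castin [10] obtained the corresponding adiabaticity condition. The constant-field Dirac problem goes back to Heisenberg, Euler and Schwinger [11]. Its analogues have been studied for the orbital dynamics of $^3$He [12] and proposed for superconductors in an electrostatic field [13]. What we show is that this problem controls every order of the Galilean invariant expansion, and that the gap and the density can then be treated self-consistently at all orders together.

As in [3,5,6], we use the action obtained by integrating out fermions with a contact attraction $g$, and neglect loops of the pair field. We set $\hbar=1$ and write the pair field as $\Delta e^{2i\phi}$ with $\Delta>0$. After the phase has been rotated into the fermions, the action is
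\begin{equation}
\begin{split}
S&=-i\,\mathrm{Tr}\ln K-\frac1g\int d^4x\,\Delta^2,\\
K&=i\partial_t-\tfrac12(\bv\cdot\bp+\bp\cdot\bv)
-\Big(\frac{\bp^2}{2m}-X\Big)\tau_3-\Delta\tau_1 ,
\end{split}\tag{1}
\end{equation}
where $\bp=-i\nabla$ and
\begin{equation}
X=\mu-\dot\phi-\frac{(\nabla\phi)^2}{2m},\qquad \bv=\frac{\nabla\phi}{m}. \tag{2}
\end{equation}
We also define
\begin{equation}
D_t=\partial_t+\bv\cdot\nabla,\quad u_{ij}=\partial_iv_j,\quad
\Theta=\tr u,\quad \sigma_{ij}=u_{ij}-\tfrac13\Theta\,\delta_{ij}. \tag{3}
\end{equation}
The \emph{order} of a term is the number of derivatives acting on $X$, $\bv$ and $\Delta$, or later on the density [4]. These fields need not be close to constants. Two Lagrangians are called \emph{equivalent} if they are related, as formal series in the order, by total derivatives, elimination of auxiliary fields, and local changes of variables that respect Galilean invariance, parity and time reversal.

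To generate the expansion we treat $X$, $\bv$ and $\Delta$ as independent and use the Wigner representation. The symbol of $K$ is $w-\xi\tau_3-\Delta\tau_1$, where $w=\omega-\bv\cdot\bp$, $\xi=\epsilon-X$ and $\epsilon=p^2/2m$. The symbol $G=\sum G_n$ of its inverse follows from
\begin{equation}
G_0=\frac{w+\xi\tau_3+\Delta\tau_1}{w^2-E^2},\qquad
G_n=-G_0\sum_{j=1}^n K\star_jG_{n-j}, \tag{4}
\end{equation}
where $E^2=\xi^2+\Delta^2$ and $\star_j$ is the $j$th term of the Moyal product. Thus $G_n$ is a sum of strings $G_0(\partial K)G_0\cdots(\partial K)G_0$. The vertices $\partial K$ of a string share $n$ derivatives in $(t,\mathbf{x})$ and $n$ derivatives in $(\omega,\bp)$, and every vertex carries at least one. The local ground state is selected by putting $w=i\nu$. With $\int_p=\int d^3p/(2\pi)^3$ we have, for $n>0$,
\begin{equation}
\delta S_n=\int d^4x\int\frac{d\nu}{2\pi}\int_p
\tr\big[G_n(\tau_3\,\delta X-\tau_1\,\delta\Delta)\big]. \tag{5}
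\end{equation}

A time-dependent translation $\mathbf{x}\to\mathbf{x}+\mathbf{R}(t)$, $\bv\to\bv+\dot{\mathbf{R}}$, with $X$ and $\Delta$ as scalars, only conjugates $K$. We may therefore evaluate (5) in the frame that follows a given fluid element. It follows that $\delta S_n/\delta X$ and $\delta S_n/\delta\Delta$ are scalar polynomials in $u_{ij}$ and in the $D_t$ and $\nabla$ derivatives of $X$, $\Delta$ and $u_{ij}$, with coefficients depending on $X$ and $\Delta$. We call such expressions \emph{invariants}. The Lagrangian is itself a sum of invariants. To see this, integrate along a straight line in $(X,\Delta)$ starting from the vacuum, $X=\mathrm{const}<0$, $\Delta=0$. The action there is independent of $\bv$, and $E$ stays positive along the line.

Parity requires an even number of $\nabla$'s, and time reversal an even total number of $D_t$'s and $u$'s, so only even orders occur. For $n\ge2$ the integrals converge. Indeed, if $p$ has degree 1 and $\nu$ degree 2, a string with $j$ factors of $\tau_1$ has degree at most $-2-n-2j$, while the measure has degree 5. For $j=0$ the $\nu$ integral vanishes at large $p$.

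At order zero, with $g$ expressed through the scattering length $a$, the Lagrangian is
\begin{equation}
P(X,\Delta)=\int_p\Big(E-\xi-\frac{\Delta^2}{2\epsilon}\Big)+\frac{m\Delta^2}{4\pi a}. \tag{6}
\end{equation}
Let $\Delta_0(X)$ solve the gap equation, and let $P(X)=P(X,\Delta_0)$ be the pressure. Put $I=\int_pE^{-3}$ and $J=\int_p\xi E^{-3}$. Differentiation, and integration by parts in $\epsilon$, give $J=\frac12\int_p(\epsilon E)^{-1}>0$ and, at $\Delta=\Delta_0$,
\begin{equation}
\begin{gathered}
\frac{\partial^2P}{\partial\Delta^2}=-\Delta_0^2I,\qquad
\frac{d\Delta_0}{dX}=\frac{J}{\Delta_0I},\\
P'=\tfrac23\Delta_0^2(J+XI),\qquad P''=\Delta_0^2I+\frac{J^2}{I}.
\end{gathered}\tag{7}
\end{equation}
Since $\partial^2P/\partial\Delta^2\ne0$, the full equation $\delta S/\delta\Delta=0$ has a unique series solution beginning with $\Delta_0(X)$. Within the derivative expansion the modulus is therefore an auxiliary field. Eliminating it leaves
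\begin{equation}
L=P(X)+R[X,u], \tag{8}
\end{equation}
where $R$ is a sum of invariants of orders $2,4,\dots$.

We now bring (8) into Schr\"odinger form. Replace it by the equivalent Lagrangian $P(Y)+R[Y,u]+\rho(X-Y)$, in which the multiplier $\rho$ is the fermion density. Because $P''>0$, the equation for $Y$ can be solved by iteration. This gives
\begin{equation}
L=\rho X-\cU(\rho)+\sum_{n=2,4,\dots}R_n[\rho,u], \tag{9}
\end{equation}
where the energy density $\cU$ is the Legendre transform of $P$, and the $R_n$ are invariants built from $\rho$ and $u$. They contain time derivatives of arbitrarily high order, which we remove by the standard method of successive field redefinitions [14]. Varying the first two terms of (9) with respect to $\phi$ and $\rho$ gives, respectively,
\begin{equation}
C=D_t\rho+\rho\Theta,\qquad B=X-\cU'(\rho). \tag{10}
\end{equation}
Eq.~(2) implies $mD_t\bv=-\nabla X$. Hence, without using any equation of motion,
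\begin{equation}
\begin{gathered}
[D_t,\partial_i]=-u_{ij}\partial_j,\qquad D_t\rho=C-\rho\Theta,\\
D_tu_{ij}=-u_{ik}u_{kj}-\frac1m\,\partial_i\partial_j\big(\cU'(\rho)+B\big).
\end{gathered}\tag{11}
\end{equation}

Suppose that $D_t$ has been removed from all orders below $n$. In $R_n$, commute each $D_t$ to the right and apply (11), setting aside every term that contains $C$ or $B$. Each substitution lowers the number of $D_t$'s in the other terms, so the process ends. Integrating by parts in the terms set aside, we obtain
\begin{equation}
R_n=-W_n+\alpha C+\beta B+\text{total derivative}. \tag{12}
\end{equation}
Here $W_n$ contains no $D_t$, and $\alpha$, $\beta$ are invariants of orders $n-1$, $n$ built from $\rho$ and $u$.

Now substitute $\phi\to\phi-\alpha$ and $\rho\to\rho-\beta$. The first two terms of (9) become
\[
(\rho-\beta)\Big(X+D_t\alpha-\frac{(\nabla\alpha)^2}{2m}\Big)-\cU(\rho-\beta).
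\]
The linear change is $-\alpha C-\beta B$ up to a total derivative, and cancels the unwanted part of (12). Every other change in (9) is an invariant built from $\rho$ and $u$, of order at least $n+2$. In particular, no new undifferentiated $X$ appears. The step can therefore be repeated indefinitely. In terms of the final fields we put $\psi=\sqrt{\rho/2}\,e^{2i\phi}$, and find
\begin{equation}
\begin{gathered}
L_\psi=i\psi^*\dot\psi-\frac{|\nabla\psi|^2}{4m}-V,\\
V=\cU(\rho)-\mu\rho-\frac{(\nabla\rho)^2}{32m\rho}+\sum_{n=2,4,\dots}W_n .
\end{gathered}\tag{13}
\end{equation}
The potential depends only on $\rho$, $u_{ij}$ and their spatial derivatives. This establishes the equivalence with one TDNLSL at every order and for every $a$.

We turn to the calculation of $V$ at weak coupling, where the local ratio $\gamma=\Delta_0/\epsilon_F$ of gap to Fermi energy is small. Estimates will be written in units in which $m$ and $\epsilon_F$ are of order one. Let the frequencies be of size $\eta\Delta_0$ and the wavenumbers of size $\eta\Delta_0/v_F$, where $\gamma\le\eta\ll1$. We allow strain rates as large as $\Delta_0^2/\epsilon_F$, and variations of $\Delta/\Delta_0$ of order one. Thus we count
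\begin{equation}
\begin{gathered}
u_{ij},\ \partial X,\ \partial\rho=O(\gamma^2),\qquad \partial\ln\Delta=O(\eta\gamma),\\
\text{each further derivative}=O(\eta\gamma),
\end{gathered}\tag{14}
\end{equation}
where $\partial$ is $D_t$ or $\nabla$. All estimates refer to an arbitrary fixed order, and omit powers of $\ln\gamma$. The condensation energy is $O(\gamma^2)$, and we shall find $V$ with an error $O(\gamma^2\eta^2)$. For $\eta=\gamma$ all monomials of order $n$ have the same size, so the result also identifies the largest coefficients at each order.

Consider the contribution of a string in (4) to $\Delta\,\delta S_n/\delta\Delta$, with $n\ge2$. Split each vertex into a derivative of $w-\xi\tau_3$ and a derivative of $\Delta\tau_1$. Write the second kind as $\Delta$ times derivatives of $\ln\Delta$. Suppose there are $l$ vertices of the first kind, and that $r$ of them carry a space-time derivative. The other $l-r$ carry at least one $(\omega,\bp)$ derivative each, so
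\begin{equation}
l\le n+r,\qquad r\le n. \tag{15}
\end{equation}
By (14) and (15), the field factors are of size
\[
\gamma^{2r}(\eta\gamma)^{n-r}\le\gamma^l\eta^{2n-l}.
\]
After the angular integration, their coefficient is a sum of integrals
\[
\int d\nu\,d\xi\;c(\xi)\,f(\nu,\xi,\Delta).
\]
The function $c$ collects the density of states and the powers of $p$ in the vertices, and is smooth near $\xi=0$. The function $f$ is a polynomial divided by a power of $\nu^2+E^2$, and is homogeneous of degree $-l$. The trace with $\tau_1$ is odd in $\Delta$, so $f$ is even in $\Delta$ and has a factor $\Delta^2$. Consequently
\begin{equation}
|f|\le\frac{\mathrm{const}\cdot\Delta^2}{(\nu^2+E^2)^{1+l/2}},\qquad
f(-\nu,-\xi,\Delta)=(-1)^lf(\nu,\xi,\Delta). \tag{16}
\end{equation}

The region $|\xi|>X/2$ contributes $O(\gamma^2)$ to the coefficient. This is negligible, since the field factors are at most $O(\eta^2\gamma^2)$. In the remaining region write $c=c(0)+c'(0)\xi+O(\xi^2)$. By (16), the three pieces contribute $O(\gamma^{2-l})$, $O(\gamma^{3-l})$ and $O(\gamma^{4-l}+\gamma^2)$. The first vanishes for odd $l$ and the second for even $l$. The same bounds hold after differentiation with respect to $X$ or $\ln\Delta$.

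A string therefore contributes $O(\gamma^2\eta^{2n-l})$, with an additional factor $\gamma$ when $l$ is odd. Up to $O(\gamma^2\eta^2)$ only the strings with $l=2n$ survive, and their vertices may be evaluated on the Fermi surface.

These strings can be summed. Every one of their vertices is a first derivative of $w$ or $\xi$. They are thus exactly the terms that (4) would produce if $\Delta$ were constant and $w$, $\xi$ were replaced by their linear Taylor polynomials at the phase space point considered. The corresponding operators have a c-number commutator,
\begin{equation}
[\hat w,\hat\xi]=-i\cE,\qquad
\cE=D_tX+\frac{p_iu_{ij}p_j}{m}=D_tX+2X\,\hp\cdot u\cdot\hp , \tag{17}
\end{equation}
where the last form holds on the Fermi surface and $\hp$ is the direction of $\bp$. With $\hat w=i\hat\nu$,
\[
(\hat w-\hat\xi\tau_3-\Delta\tau_1)(\hat w+\hat\xi\tau_3+\Delta\tau_1)
=-(\hat\nu^2+\hat\xi^2+\Delta^2+i\cE\tau_3).
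\]
We invert the right side by a proper time integral [11]. Mehler's formula for the harmonic oscillator gives the symbol of $\exp[-s(\hat\nu^2+\hat\xi^2)]$ as
\[
\frac1{\cos\cE s}\exp\Big[-(\nu^2+\xi^2)\frac{\tan\cE s}{\cE}\Big].
\]
Also $\tr e^{-is\cE\tau_3}=2\cos\cE s$. Hence, as a power series in $\cE$,
\begin{equation}
\tr\tau_1G=-2\Delta\int_0^\infty ds\,
\exp\Big[-s\Delta^2-(\nu^2+\xi^2)\frac{\tan\cE s}{\cE}\Big]. \tag{18}
\end{equation}
The $\nu$ and $\xi$ integrals in (5) are now Gaussian. Let $N(0)=m\sqrt{2mX}/2\pi^2$ be the local density of states for one spin, and let $\langle\cdots\rangle$ denote the average over $\hp$. Then
\[
\sum_{n\ge2}\Delta\frac{\delta S_n}{\delta\Delta}
=N(0)\Delta^2\int_0^\infty ds\,e^{-s\Delta^2}
\Big\langle\cE\cot\cE s-\frac1s\Big\rangle+O(\gamma^2\eta^2).
\]

We integrate this along the path $\Delta_\lambda=\Delta^\lambda X^{1-\lambda}$, $0\le\lambda\le1$. Derivatives of $\ln\Delta_\lambda$ still obey (14). Each power of $\Delta_\lambda/X$ in the bounds above is largest at one end of the path. At $\lambda=1$ we have the estimates just made. At $\lambda=0$ all coefficients are $O(1)$, so terms of order $n\ge2$, including the constant of integration, are $O(\gamma^2\eta^2)$. For the term of order zero, $\Delta^2I=2N(0)[1+O(\gamma^2)]$ gives $\partial P/\partial\Delta=2N(0)\Delta\ln(\Delta_0/\Delta)+O(\gamma^3)$. With $y=\Delta^2/\Delta_0^2$ the Lagrangian is therefore
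\begin{equation}
L=P(X)+N(0)\Delta_0^2\Big[\frac{y-1-y\ln y}{2}
+y\Big\langle h\Big(\frac{\cE}{y\Delta_0^2}\Big)\Big\rangle\Big]+O(\gamma^2\eta^2), \tag{19}
\end{equation}
where
\begin{equation}
\begin{gathered}
h(x)=\frac12\int_0^\infty\frac{ds}{s^2}\,e^{-s}(1-xs\cot xs)=\sum_{k\ge1}h_kx^{2k},\\
h_k=\frac{(2k-2)!\,\zeta(2k)}{\pi^{2k}}=\frac16,\ \frac1{45},\ \frac8{315},\ \dots
\end{gathered}\tag{20}
\end{equation}

The bracket in (19) contains no derivative of $y$, so the gap equation is algebraic to this accuracy. The remainder changes its solution by $O(\eta^2)$. Hence in (8) we have $R=N(0)\Delta_0^2F[\cE/\Delta_0^2]+O(\gamma^2\eta^2)$, where for any function $x(\hp)$ we define
\begin{equation}
F[x]=\mathop{\mathrm{stat}}_y\Big\{\frac{y-1-y\ln y}{2}+y\,\big\langle h(x/y)\big\rangle\Big\}. \tag{21}
\end{equation}
The stationary point meant is the one with $y=1$ at $x=0$.

It remains to follow $R$ through the steps that led from (8) to (13). Eliminating $Y$ gives $Y=\cU'(\rho)+O(\eta\gamma)$, because $\partial R/\partial(D_tY)=O(1)$ and the variation adds one derivative. The effect of this correction on $L$ is $O(\gamma^2\eta^2)$. Since $\cU'=\epsilon_F(\rho)[1+O(\gamma^2)]$ and $\epsilon_F\propto\rho^{2/3}$, Eq.~(17) becomes
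\[
\cE=2\epsilon_F\,\hp\cdot\sigma\cdot\hp+\frac{2\epsilon_F}{3\rho}\,C+O(\gamma^2\eta^2).
\]
The part of $N(0)\Delta_0^2F$ that depends on $C$ has the form $\alpha C$ with $\alpha=O(1)$, and is removed by $\phi\to\phi-\alpha$. This shift produces a term $\rho(\nabla\alpha)^2/2m=O(\gamma^2\eta^2)$. It also changes $u$ and $D_t\rho$ by $O(\gamma^2\eta^2)$, and so changes $F$ by $O(\eta^2)$.

Finally we apply the induction (12) to the remainder. The substitutions (11) respect (14). They now give $\alpha=O(\eta^2)$ and $\beta=O(\eta^3\gamma)$, so all new terms stay within the error. The $(\nabla\rho)^2$ term in (13) is within it too. We arrive at
\begin{equation}
\begin{split}
L_\psi={}&i\psi^*\dot\psi-\frac{|\nabla\psi|^2}{4m}-\cU(\rho)+\mu\rho\\
&+N(0)\Delta_0^2\,\big\{F[\hp\cdot\Lambda\cdot\hp]+O(\eta^2)\big\},
\qquad \Lambda=\frac{2\epsilon_F\,\sigma}{\Delta_0^2}.
\end{split}\tag{22}
\end{equation}
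Here $N(0)$, $\epsilon_F$ and $\Delta_0$ take their equilibrium values at the density $\rho=2|\psi|^2$, and $\sigma$ is the shear rate of $\bv=\mathrm{Im}(\nabla\psi/\psi)/2m$. The function $F$ contains no parameter.

Any order of (22) is now easily written out. Put $M_k=\langle(\hp\cdot\Lambda\cdot\hp)^{2k}\rangle$ and $y=e^{-z}$. Stationarity in (21) gives
\begin{equation}
z=2\sum_{k\ge1}(2k-1)h_kM_k\,e^{2kz},\qquad
\frac{\partial F}{\partial M_k}=h_k\,e^{(2k-1)z}. \tag{23}
\end{equation}
Iterating through sixth order,
\begin{equation}
F=\frac{M_1}{6}+\Big(\frac{M_2}{45}+\frac{M_1^2}{36}\Big)
+\Big(\frac{8M_3}{315}+\frac{M_1M_2}{45}+\frac{5M_1^3}{324}\Big)+\cdots . \tag{24}
\end{equation}
With $t_j=\tr\Lambda^j$, the angular averages are $M_1=2t_2/15$, $M_2=4t_2^2/105$ and $M_3=(120t_2^3+128t_3^2)/9009$. In particular
\[
F=\frac{t_2}{45}+\frac{19\,t_2^2}{14175}+\cdots,\qquad
\frac{\Delta}{\Delta_0}=1-\frac{t_2}{45}+\cdots .
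\]
Shear lowers the gap, and this accounts for $7/19$ of the fourth order term.

These formulae can be checked in two ways. First, the second order term of (19), $N(0)\langle\cE^2\rangle/6\Delta^2$, is Eq.~(58) of [6]. For a plane wave, where $\tr\sigma^2=\frac23\Theta^2$, Eq.~(22) gives
\[
\omega^2=\frac{v_F^2q^2}{3}\Big(1-\frac{2v_F^2q^2}{45\Delta_0^2}\Big),
\]
which is the known dispersion law, Eq.~(57) of [6].

Second, if $X$, $\Delta$ and $u$ depend only on time, $K$ separates at any coupling into two-level systems. Their momenta obey $\dot{\bp}=-u\bp$, so that $\dot\xi=-\cE$, with $\cE$ given by the first form in (17). Each has the Hamiltonian $E(\tau_3\cos\chi+\tau_1\sin\chi)$, where $\tan\chi=\Delta/\xi$. Passing to the instantaneous eigenbasis gives a problem of the same type, with $E\to(E^2+\dot\chi^2/4)^{1/2}$ and $\chi\to\arctan(\dot\chi/2E)$. This is Berry's iteration [15]. Two steps give
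\begin{equation}
\begin{gathered}
L=P(X,\Delta)+\int_p\Big\{\frac{\dot\chi^2}{8E}-\frac{\dot\chi^4}{128E^3}
+\frac1{32E}\Big[\frac{d}{dt}\frac{\dot\chi}{E}\Big]^2+\cdots\Big\},\\
\dot\chi=\frac{\Delta\cE+\xi\dot\Delta}{E^2}.
\end{gathered}\tag{25}
\end{equation}
For constant $\cE$ and $\Delta$, the fourth order part is $N(0)$ times the angular average of
\[
\int d\xi\,\frac{\Delta^2\cE^4(36\xi^2-\Delta^2)}{128E^{11}}
=\frac{36\cdot32-256}{128\cdot315}\,\frac{\cE^4}{\Delta^6}=\frac{\cE^4}{45\Delta^6}.
\]
This confirms $h_2$ without the use of (18).

One may ask whether a different choice of $\psi$ would remove the velocity gradients from $V$. We now show that this is impossible at any coupling. After integration by parts, the second order invariants in (8) are $(D_tX)^2$, $\Theta D_tX$, $\Theta^2$, $\tr\sigma^2$ and $(\nabla X)^2$. The first four are fixed by the $\dot\chi^2$ term of (25) with $\Delta=\Delta_0(X)$. The general change of variables at this order is $\delta\phi=\alpha_1(X)\Theta+\alpha_2(X)D_tX$. It adds $C\,\delta\phi$, where now $C=P''D_tX+P'\Theta$. Using it to eliminate $D_tX$, we find
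\begin{equation}
L_2=b_0\Theta^2+b\tr\sigma^2+\kappa_0(\nabla X)^2,\qquad
b=\frac{\Delta^2}{15}\int_p\frac{\epsilon^2}{E^5}. \tag{26}
\end{equation}
Here $b_0\ge0$, being the integral of a square, and we shall not need $\kappa_0$. For any $f(X)$ one has the identity [5]
\begin{equation}
\begin{split}
&f\,(\Theta^2-\tr u^2)+f'\Big[\Theta D_tX+\frac{(\nabla X)^2}{m}\Big]\\
&\qquad=\partial_t(f\Theta)+\nabla\cdot\Big(f\Theta\,\bv+\frac{f\nabla X}{m}\Big),
\end{split}\tag{27}
\end{equation}
which follows from $D_t\Theta=-\tr u^2-\nabla^2X/m$. Taking $f=b$ and eliminating $D_tX$ again, we reduce (26) to $\Omega\Theta^2$ plus a multiple of $(\nabla X)^2$, where
\begin{equation}
\Omega=b_0+\frac23\,b-\rho\frac{db}{d\rho}. \tag{28}
\end{equation}

On the other hand, if $V$ contains only $|\psi|$ and its spatial derivatives, eliminating $\rho$ leaves just a multiple of $(\nabla X)^2$ at second order. Equivalence on an interval of densities would therefore require
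\[
\Omega\Theta^2+\kappa(\nabla X)^2+(\alpha_1\Theta+\alpha_2D_tX)\,C
\]
to be a total derivative for some functions $\kappa$, $\alpha_1$, $\alpha_2$. Expand it to quadratic order about a uniform state with any $X_0$ in that interval. The coefficients of $\omega^4$, $q^4$ and $\omega^2q^2$ give
\[
\alpha_2=0,\qquad \Omega=-\alpha_1P',\qquad m\kappa=\alpha_1P''.
\]
By (27), what remains is $f\,(\tr u^2-\Theta^2)$ with $f'=\alpha_1P''$. Evaluate this on a static localized radial velocity $v(r)$, for which $X=X_0-mv^2/2$. The quartic part of its spatial integral is
\[
2\pi mf'(X_0)\int_0^\infty dr\,(4rv^3v'+2v^4)=2\pi mf'(X_0)\int_0^\infty dr\,v^4 .
\]
For a total derivative this must vanish. Hence $f'=0$, and equivalence requires $\Omega=0$ throughout the interval.

To evaluate $\Omega$, note that the integral in the gap equation is homogeneous of degree $1/2$ in $(X,\Delta)$. Euler's relation gives $XJ-\Delta^2I=-m/4\pi a$. For $1/a\le0$ we thus have $XJ\ge\Delta^2I$ and $X>0$. Integration by parts yields $\int_p\epsilon\xi E^{-5}=I/2$ and $\Delta^2\int_p\epsilon E^{-5}=(J+4XI)/6$, so that
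\[
b=\frac{3\Delta^2I+X(J+4XI)}{90},\qquad
\frac{\partial b}{\partial X}=\frac{J+4XI}{36}.
\]
Since $b$ is also homogeneous of degree $1/2$,
\[
\Delta\frac{\partial b}{\partial\Delta}=\frac{3\Delta^2I-4XJ-16X^2I}{180}<0 .
\]
From (7) we then obtain
\[
X\frac{db}{dX}=\frac b2+\Big(\frac{XJ}{\Delta^2I}-1\Big)\Delta\frac{\partial b}{\partial\Delta}\le\frac b2,
\]
\[
XP''-\frac32P'=\frac JI\,(XJ-\Delta^2I)\ge0 .
\]
It follows that $\rho\,db/d\rho=(P'/P'')\,db/dX\le b/3$, and therefore
\begin{equation}
\Omega\ge b/3>0\qquad(1/a\le0). \tag{29}
\end{equation}
For $a>0$, $\Omega$ is analytic in $\rho$. It is positive at large $\rho$, where $1/k_Fa\to0$, so it cannot vanish on an interval. Thus for no scattering length is BCS theory equivalent, beyond lowest order, to a TDNLSL whose potential is built from $|\psi|$ and its spatial derivatives alone.

The closed form also shows how the expansion behaves at large order. Iteration of (23) produces only positive coefficients. The term of order $2k$ in $F$ is therefore at least
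\[
h_kM_k\ge h_kM_1^k\ge(2k-2)!\,(M_1/\pi^2)^k .
\]
So the leading term is present at every even order, and the series for $F$ diverges for every non-zero shear.

The divergence has a physical interpretation. Taking the contour in (20) above the poles of the cotangent defines a function with the same asymptotic series. At fixed $\Delta$ its residues give
\begin{equation}
2\,\mathrm{Im}\,L=-N(0)\Big\langle|\cE|\ln\big(1-e^{-\pi\Delta^2/|\cE|}\big)\Big\rangle . \tag{30}
\end{equation}
For constant $\cE$ and $\Delta$ this is the decay rate of the ground state probability per unit volume. Indeed, $N(0)|\cE|$ levels cross the Fermi surface per unit volume and time, and each is left excited with the Landau--Zener probability $e^{-\pi\Delta^2/|\cE|}$ [16]. We have not derived (30) as a damping law for general self-consistent flows. Independently of it, (22) shows that the usual conditions $\omega\ll\Delta_0$ and $v_Fq\ll\Delta_0$ do not make successive orders small. One also needs $\epsilon_F|\sigma|\ll\Delta_0^2$.

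Electromagnetic potentials enter $K$ only through $m\bv=\nabla\phi+e\mathbf{A}$ and $X=\mu-\dot\phi+eA_0-m\bv^2/2$. The derivation of (19) did not use $\nabla\times\bv=0$, so (19) remains the matter Lagrangian as long as (14) holds. Only the symmetric part of $u_{ij}$ contributes to (17).

All these results concern the mean-field action for smooth flows without vortices. They hold order by order, and we do not claim that the error in (22) is uniform in the order. Within that setting, one Schr\"odinger field describes the condensate at every order, its potential must involve the velocity gradient, and at weak coupling the leading dependence is the universal function (21).

\vspace{0.5cm}
\noindent{\bf References}

\begin{enumerate}
\item M. P. Kemoklidze and L. P. Pitaevskii, Sov. Phys. JETP {\bf 23}, 160 (1966).

\item M. Greiter, F. Wilczek and E. Witten, Mod. Phys. Lett. B {\bf 3}, 903 (1989).

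\item I. J. R. Aitchison, P. Ao, D. J. Thouless and X.-M. Zhu, Phys. Rev. B {\bf 51}, 6531 (1995); cond-mat/9411047.

\item D. T. Son and M. Wingate, Ann. Phys. {\bf 321}, 197 (2006).

\item J. L. Ma\~nes and M. A. Valle, Ann. Phys. {\bf 324}, 1136 (2009); arXiv:0810.3797.

\item A. M. J. Schakel, Ann. Phys. {\bf 326}, 193 (2011); arXiv:0912.1955, whose equation numbers are used here.

\item R. Combescot, M. Yu. Kagan and S. Stringari, Phys. Rev. A {\bf 74}, 042717 (2006); H. Kurkjian, Y. Castin and A. Sinatra, Phys. Rev. A {\bf 93}, 013623 (2016).

\item I. Kosztin, \v{S}. Kos, M. Stone and A. J. Leggett, Phys. Rev. B {\bf 58}, 9365 (1998); \v{S}. Kos and M. Stone, Phys. Rev. B {\bf 59}, 9545 (1999).

\item See, for example, L. Salasnich and F. Toigo, Phys. Rev. A {\bf 78}, 053626 (2008); L. Salasnich, arXiv:0804.1277.

\item G. Tonini, F. Werner and Y. Castin, Eur. Phys. J. D {\bf 39}, 283 (2006); cond-mat/0504612.

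\item W. Heisenberg and H. Euler, Z. Phys. {\bf 98}, 714 (1936); J. Schwinger, Phys. Rev. {\bf 82}, 664 (1951).

\item N. Schopohl and G. E. Volovik, Ann. Phys. {\bf 215}, 372 (1992); G. E. Volovik, {\it The Universe in a Helium Droplet}, Clarendon Press, Oxford, 2003.

\item P. Solinas, A. Amoretti and F. Giazotto, Phys. Rev. Lett. {\bf 126}, 117001 (2021).

\item T. Damour and G. Sch\"afer, J. Math. Phys. {\bf 32}, 127 (1991); H. Georgi, Nucl. Phys. B {\bf 361}, 339 (1991). The second order reduction for the present problem is discussed in [5].

\item M. V. Berry, Proc. R. Soc. Lond. A {\bf 414}, 31 (1987).

\item L. D. Landau, Phys. Z. Sowjetunion {\bf 2}, 46 (1932); C. Zener, Proc. R. Soc. Lond. A {\bf 137}, 696 (1932).
\end{enumerate}

\end{document}
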